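# Critical Magnetic Field of a Holographic Non-Fermi Liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the magnetic field $h_c$ that destroys the Fermi surface of a probe fermion of mass $m$ and charge $q$ in the extremal dyonic $AdS_4$ black hole. The known WKB estimate is $h_c^2=3-9m^2/q^2$. We prove that for every $m>0$ the true value is $h_c^2=3-(9m^2+\kappa(m)m)/q^2$, with $22/5\le\kappa(m)<\frac94(\sqrt{26}-2\sqrt2)$. The upper constant is optimal, and we find $\kappa$ exactly at $m=1/2$ and in the limits of small and large mass. For every $m>-1/2$ we show that all Fermi momenta and their infrared exponents decrease strictly with the field, and we determine which Landau levels give de Haas-van Alphen resonances. We also find an infinite family of elementary zero modes at non-zero mass.

## I. Introduction

A charged Dirac field in an extremal AdS black hole gives a simple model of a non-Fermi liquid [1]. The Green's function of the dual operator has zero-frequency poles on Fermi surfaces. The excitations near each surface are governed by an exponent $\nu$ of the near-horizon $AdS_2$ geometry [2].

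Basu, He, Mukherjee and Shieh [3] added a magnetic field $h$. They showed that it quantizes the momentum into Landau levels and replaces the charge $q$ by $q\sqrt{1-h^2/3}$. From the WKB criterion of [2] they concluded that for $m>0$ the Fermi surface disappears at $h_c^2=3-9m^2/q^2$. They also expected $\nu$ to decrease with the field, as the numerical curves of [2] suggest. Related work on Landau levels and quantum oscillations appears in [4,5].

Later exact results for this black hole concern massless fermions. Hartman and Hartnoll [6] solved the zero-frequency equation at $m=0$ in hypergeometric functions, and Gubankova et al. [7] used that solution to study critical fields. To our knowledge, the Fermi surfaces at $m\ne0$ have been located only numerically or semiclassically [2,8].

In this paper we treat every mass $m>-1/2$ without either approximation. For $m>0$ we prove that a Fermi surface exists if and only if

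$$q^2(3-h^2)>9m^2+\kappa(m)\,m,\qquad 4.4\le\kappa(m)<5.11 .\tag{1.1}$$

The WKB formula corresponds to $\kappa=0$, so it always overestimates the critical field. At small mass it also has the wrong scaling, since the threshold charge grows as $\sqrt m$. Our bounds fix the threshold charge to within four percent at every mass. We further prove the monotonicity expected in [3], for all Fermi surfaces, and construct exact massive zero modes.

The method is the classical comparison theory for the phase of a Dirac spinor. The integration by parts in Sec. IV A is in the spirit of the work of Klaus and Shaw on Zakharov-Shabat systems [9]. The new ingredient is an exact massive solution, from which we build barriers for all masses. Decimals below are rounded values of closed-form constants.

Sec. II fixes the background. In Sec. III we set up the radial problem and derive the estimates we need. Sec. IV contains the main results and their proofs. Sec. V relates them to quantum oscillations in metals, and Sec. VI concludes.

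## II. Dyonic black hole

We follow the conventions of [3], with unit AdS radius and the horizon at $z=1$. At zero temperature

$$ds^2=-f\,dt^2+\frac{dz^2}{z^4f}+\frac{dx_1^2+dx_2^2}{z^2},\qquad f=\frac{1-4z^3+3z^4}{z^2}.\tag{2.1}$$

The gauge field is $Q(1-z)\,dt-hx_2\,dx_1$, with $Q^2+h^2=3$. We take $q>0$ and $0\le h<\sqrt3$. The electric coupling of the probe is

$$\lambda=qQ=q\sqrt{3-h^2}.\tag{2.2}$$

We use the radial variables

$$r=\frac1z,\qquad s=r-1,\qquad \rho=\sqrt{r^2+2r+3},\qquad y=\int_r^\infty\frac{dr}{s\rho}.\tag{2.3}$$

The boundary is at $y=0$, where $r\sim1/y$. The horizon is at $y=\infty$, where $s$ decays as $e^{-\sqrt6\,y}$. A prime denotes $d/dy$, so $r'=-s\rho$.

## III. Probe Fermion

The Dirac equation separates into Landau levels [3,5]. Level $n$ gives two-component blocks with effective momenta $k=\pm\sqrt{2nqh}$. At zero frequency each block is

$$R_1'=-mrR_1-(u-k)R_2,\qquad R_2'=mrR_2+(u+k)R_1,\tag{3.1}$$

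$$u=aU,\qquad a=\frac{\lambda}{\sqrt6},\qquad U=\frac{\sqrt6\,r}{\rho}.$$

The ratio $R_2/R_1$ is the function $\bar\xi$ of [3] for $k>0$, and their $\xi$ for $k<0$. The potential $u$ decreases strictly from $\lambda$ at the boundary to $a$ at the horizon. We assume $m>-1/2$ throughout, and treat $k$ as continuous until Sec. IV D.

### A. Boundary conditions

The source-free solution has $R_2\sim z^m$ and $R_1=O(z^{m+1})$. Near the horizon the solutions behave as $s^{\pm\nu}$, where

$$6\nu^2=K^2-a^2,\qquad K=\sqrt{k^2+m^2}.$$

A *Fermi surface* is a value of $k$ with $\nu>0$ at which the source-free solution decays as $s^\nu$. This is the condition for a zero-frequency pole of the Green's function [2]. We call $K=a$ the *edge* of the oscillatory region $K<a$.

Write $Z=R_2-iR_1=\sqrt N\,e^{i\varphi/2}$. Then

$$Z'=iuZ+(mr-ik)\bar Z,\tag{3.2}$$

or equivalently

$$\varphi'=2\Phi(\varphi),\quad \Phi(\varphi)=u-mr\sin\varphi-k\cos\varphi,\quad N'=2N(mr\cos\varphi-k\sin\varphi).\tag{3.3}$$

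For $k\neq0$ set $(k,m)=K(\cos\gamma,\sin\gamma)$, with $|\gamma|<\pi/2$ for $k>0$ and $|\gamma-\pi|<\pi/2$ for $k<0$. Set $a=K\cos\alpha$ with $0\le\alpha<\pi/2$.

The source-free solution has a phase $\varphi_B=O(y)$. The Frobenius solution $s^\nu$ has a phase $\varphi_H=\gamma+\alpha+O(s)$, and for $\alpha>0$ no other solution has this limit. Both phases are analytic in $(\lambda,k)$ for $\alpha>0$ and continuous up to the edge. Define the mismatch

$$D(\lambda,k)=\varphi_B(1)-\varphi_H(1).$$

Fermi surfaces are the points with $\alpha>0$ and $D=2\pi l$, $l\in\mathbb Z$. The sign of $D-2\pi l$ does not depend on the matching point.

Call $\chi$ an *upper barrier* if $\chi'\ge2\Phi(\chi)$, and a *lower barrier* if $\chi'\le2\Phi(\chi)$.

**Lemma 1.** *An upper barrier with $\chi=O(y)$ or $\chi(0)>0$ satisfies $\chi\ge\varphi_B$. A lower barrier with $\chi=O(y)$ or $\chi(0)<0$ satisfies $\chi\le\varphi_B$. Strict barriers give strict inequalities.*

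*Proof.* Only the singular endpoint needs comment. For an upper barrier with $\chi=O(y)$, the difference $w=\chi-\varphi_B$ obeys $w'\ge-(2m/y+O(1))w$. Since $m>-1/2$, we have $y^{2m}w\to0$. Integration gives $w\ge0$. The lower barrier is treated in the same way. ∎

Constant barriers give three useful facts.

1. For $k>0$ we have $\Phi(-\pi)>0$, so $\varphi_B>-\pi$. For $k<0$ we have $\Phi(0)>0$, so $\varphi_B>0$. Hence every Fermi surface has $l\ge0$. We label it by $j=2l$ if $k>0$ and by $j=2l+1$ if $k<0$. The surface $j=0$ is called *primary*.

2. There is no Fermi surface at $k=0$. Here $\nu>0$ requires $|m|>a$, and hence $|m|r>u$. For $m>0$ this confines $\varphi_B$ to $(0,\pi/2)$, whereas decay requires the limit $\pi/2+\alpha$ modulo $2\pi$. For $m<0$ it confines $\varphi_B$ to $(0,3\pi/2)$, whereas decay requires $3\pi/2+\alpha$ modulo $2\pi$.

3. If $|k|\ge\lambda$ then $D<0$. For $k\ge\lambda$ we have $\Phi(0)<0$ and $\gamma+\alpha>0$, so $\varphi_B<0<\varphi_H$. For $k\le-\lambda$ the same argument applies at the level $\pi$.

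### B. An exact solution

Let $\varphi_0=\arctan\frac{\sqrt2}{r+1}$. Then

$$\varphi_0'=\frac{\sqrt2\,s}{\rho},\qquad \Phi(\varphi_0)=\frac{(\lambda-\sqrt2\,m)r-k(r+1)}{\rho}.$$

So $\varphi_0$ solves (3.3) when $\lambda=\sqrt2(1+m)$ and $k=1/\sqrt2$. At the horizon $N'/N\to2(2m-1)/\sqrt6$. For every $|m|<1/2$ we therefore have an exact primary Fermi surface,

$$\lambda=\sqrt2\,(1+m),\qquad k=\frac1{\sqrt2},\qquad \nu=\frac{1-2m}{6}.\tag{3.4}$$

At $m=1/2$ it reaches the edge.

This solution suggests a coordinate. Put $\epsilon=5-2\sqrt6\approx0.1010$ and $c_0=1+\sqrt6/2$, and define

$$\sigma=\frac{\tan(\varphi_0/2)}{\sqrt\epsilon}=\frac{2+\sqrt6}{r+1+\rho}.$$

It runs from $0$ at the boundary to $1$ at the horizon, and

$$\sigma'=\sigma s=c_0(1-\sigma)(1+\epsilon\sigma),\qquad U-1=\tfrac23\sigma s\,A(\sigma),\tag{3.5}$$

$$A=\frac{A_0(1+\beta\sigma)}{(1+\epsilon\sigma)(1+\epsilon\sigma^2)},\qquad A_0=12-\tfrac92\sqrt6,\qquad\beta=\frac{11-4\sqrt6}{5}.$$

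The factor $(1+\beta\sigma)/(1+\epsilon\sigma)$ is increasing and concave. The factor $1/(1+\epsilon\sigma^2)$ is decreasing and concave on $[0,1]$. Hence $A$ is concave. Since $A(1)=1$, its chord and its tangent at $\sigma=1$ give

$$1-\delta_0(1-\sigma)\le A\le1+\delta_1(1-\sigma),\tag{3.6}$$

with $\delta_0=1-A_0\approx0.0227$ and $\delta_1=1-3\sqrt6/8\approx0.0814$. In particular $\sigma A\le1$, so $U-1\le2s/3$. We also have

$$A\le A_0\frac{1+(\beta-\epsilon)\sigma}{1+\epsilon\sigma^2}\le\frac{A_0}2\left(1+\sqrt{1+\frac{(\beta-\epsilon)^2}{\epsilon}}\right)<1.0223<\frac{45}{44}.\tag{3.7}$$

For $\tau=\tan(\varphi/2)$ the phase equation reads

$$\tau'=F(\tau)=(u-k)+(u+k)\tau^2-2mr\tau .$$

Since $F$ increases with $u$, an upper barrier at the edge $a=K$ is also an upper barrier for all $a<K$. We therefore work at the edge, with $k>0$. Define

$$g=\tan\frac\gamma2=\frac m{K+k},\qquad G=g^2,\qquad c=\frac{K+k}2,\qquad\Delta=1-4G+G^2 .$$

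Then $k^2-m^2/2=c^2\Delta$. Substituting $\tau=gp$ gives $F(gp)=cH(p)$, where

$$H(p)=U-1+G(U+1)+GVp^2-4Grp,\qquad V=2+(1+G)(U-1).\tag{3.8}$$

For $p=\sigma$ this becomes

$$H(\sigma)=\tfrac23\sigma s\left[\Delta+\Big(1-\frac G\epsilon\Big)b\right],\qquad b=(A-1)(1-\epsilon G\sigma^2)+\epsilon G(1-\sigma^2).\tag{3.9}$$

To check (3.9), note that both sides are quadratic in $G$, with the same constant and leading coefficients. They also agree at $G=\epsilon$, by the exact solution with $m=1/2$.

From (3.6) and (3.7),

$$(1-\sigma^2)(\epsilon G-\delta_0)\le b\le\tfrac1{44}+\epsilon G,\qquad \frac b{1-\sigma}\le b_1(G):=\delta_1+\epsilon G(2-\delta_1).\tag{3.10}$$

The last bound holds because $\delta_1(1-\epsilon G\sigma^2)+\epsilon G(1+\sigma)$ increases with $\sigma$.

We claim that the bracket in (3.9) is at most $\frac{45}{44}\max(\Delta,0)$. There are three cases.

- If $G\le\epsilon$, then $(1-G/\epsilon)b\le(1-5G)/44\le\Delta/44$.
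- If $G\ge\delta_0/\epsilon\approx0.2247$, then $b\ge0$ and $(1-G/\epsilon)b\le0$.
- In between, $(1-G/\epsilon)b\le(G-0.1)(0.225-G)<(1-4G)/44$. The last step holds because $44G^2-18.3G+1.99$ has negative discriminant.

Writing $x_+=\max(x,0)$, we obtain for $m>0$

$$F(g\sigma)-(g\sigma)'\le\frac{\sigma s}{K+k}\left[\frac{15}{11}\Big(k^2-\frac{m^2}2\Big)_+-m\right].\tag{3.11}$$

### C. Lower bounds on the Fermi momenta

**Lemma 2.** *(a) If $m>0$, a Fermi surface at $k$ satisfies $D(\lambda,|k|)\ge0$ and $k^2>m^2/2+11m/15$. (b) For any $m>-1/2$, a Fermi surface with $j\ge1$ satisfies $|k|>\sqrt6/4$.*

*Proof.* (a) Let $k>0$. A Fermi surface at $k$ has $D=2\pi l\ge0$. Suppose instead that there is one at $-k$, with phase $\varphi_-$. The angle $\vartheta=\arctan(mr/k)$ decreases from $\pi/2$ to $\gamma$. The function $\chi=\varphi_--\pi+2\vartheta$ is $O(y)$ and obeys $\chi'=2\Phi(\chi)+2\vartheta'$, with $\Phi$ taken at momentum $+k$. So $\chi$ is a lower barrier. It tends to $\gamma+\alpha+2\pi l$, and Lemma 1 gives $D(\lambda,k)\ge2\pi l\ge0$.

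If $k^2\le m^2/2+11m/15$, then (3.11) makes $\tau=g\sigma$ an upper barrier. Its phase tends to $\gamma<\gamma+\alpha$, so $D(\lambda,k)<0$. This is a contradiction.

(b) For $m\ge1/2$ the claim follows from (a). So let $|m|<1/2$ and $0<k\le\sqrt6/4$. At the edge, $K<1$ and $u+k<3$. We construct an upper barrier $\bar\tau=\tau_1-es$, with a constant $e>0$, using the identity

$$F(\bar\tau)-\bar\tau'=F(\tau_1)-\tau_1'+es\,\big[2mr-2(u+k)\tau_1+(u+k)es-\rho\big]\tag{3.12}$$

and the inequality $\rho>s+2$.

For $m\le0$ take $\tau_1=g$ and $e=K/3$. Then

$$F(g)=K(1+G)(U-1)-2(K+k)Gs\le2es,$$

$$mr-(u+k)g=g\,[(K+k)s-K(U-1)]\le0 .$$

So (3.12) is at most $es(2+s-\rho)<0$.

For $m>0$ take $\tau_1=g\sigma$ and $e=(1-2m)/3$. Since $(u+k)g\ge m$, the bracket in (3.12) is at most

$$2ms+2m(1-\sigma)+(1-2m)s-s-2\le-2\sigma .$$

By (3.11) and $K\ge k$, it then suffices that

$$\tfrac{15}{11}\big(k^2-\tfrac12m^2\big)-m-\tfrac43(1-2m)k\le0 .$$

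The left side is convex in $k$ and negative at $k=0$. At $k=\sqrt6/4$ it is less than $-0.3+0.64m-0.68m^2$, which is negative. So $\bar\tau$ is an upper barrier in both cases.

Its phase $\chi=2\arctan\bar\tau$ starts as $-\pi+O(y)$ and tends to $\gamma$. For $k>0$, the upper barrier $\chi+2\pi$ excludes $l\ge1$. For $k<0$, use the invariance of the phase equation under $(\varphi,m,k)\to(\varphi+\pi,-m,-k)$ and build $\chi$ for $(-m,-k)$. Then $\chi+\pi=O(y)$ is an upper barrier tending to $\gamma$, which excludes every $l\ge0$. ∎

## IV. Results

### A. Motion of the Fermi surfaces

**Theorem 1.** *Let $m>-1/2$. For each $j\ge0$ there is a threshold $\lambda_j(m)$ such that the $j$-th Fermi surface exists if and only if $\lambda>\lambda_j$. Moreover:*

1. *The surface is unique, and its momentum $k_j$ is analytic in $\lambda$.*
2. *Both $|k_j|/\lambda$ and $\nu_j$ increase strictly with $\lambda$, and $\nu_j\to\infty$.*
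3. *If $m\le0$ then $\lambda_0=0$. In all other cases $\lambda_j>0$, and $\nu_j\to0$ as $\lambda\downarrow\lambda_j$.*
4. *Each $\lambda$ admits finitely many Fermi surfaces. If $m>0$ then $|k_j|\le k_0$, so the primary surface has the lowest threshold.*

*Proof.* At a Fermi surface put $C=N\cos\varphi$ and $S=N\sin\varphi$. By (3.3), $S'=2(uC-kN)$. Since $S$ vanishes at both ends,

$$\int uC\,dy=k\int N\,dy .\tag{4.1}$$

Define $I_1=\operatorname{sgn}(k)\int C\,dy$ and $I_2=\int uN\,dy$. We first show that

$$I_1>0,\qquad |k|I_1<I_2,\qquad a^2I_1<|k|I_2 .\tag{4.2}$$

The middle inequality follows from (4.1) and $|C|\le N$. For the other two we treat $j=0$ and $j\ge1$ separately.

For $j=0$ we show that

$$0<\varphi<\pi/2 .\tag{4.3}$$

Initially $\varphi\simeq2(\lambda-k)y/(1+2m)>0$. If $\varphi$ returned to zero, then $u\le k$ at that point. Since $u$ decreases, $\varphi$ would stay negative afterwards. But then $k>a$, which gives the positive limit $\gamma+\alpha$.

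If $\varphi$ reached $\pi/2$, then $u\ge mr$ at that point. Since $u/r=\lambda/\rho$ increases, $\varphi$ would stay above $\pi/2$. But then $a>m$, which gives $\gamma+\alpha<\pi/2$.

So (4.3) holds and $C>0$. By (4.1), $aI_1<k\int N\,dy<kI_2/a$, as required.

For $j\ge1$, write $C=kN/u+S'/(2u)$ and integrate by parts:

$$\int C\,dy=\int\frac{kN-\frac12vS}{u}\,dy,\qquad v=-\frac{u'}u=\frac{s(r+3)}{r\rho}.$$

We have $s(r+3)\le\min(\rho^2,4r^2/3)$, so $v\le2/\sqrt3$. Also

$$\frac v{U^2-1}=\frac{r+3}{5r+3}\,\frac\rho r\le\frac{\sqrt6}2 .$$

Lemma 2(b) gives $|k|>\sqrt6/4$. With $|S|\le N$ this yields

$$I_1\ge\int\Big(|k|-\frac v2\Big)\frac Nu\,dy>0,\qquad |k|I_2-a^2I_1\ge a^2\int\Big(|k|(U^2-1)-\frac v2\Big)\frac Nu\,dy>0 .$$

This proves (4.2).

Varying (3.3) gives $(N\,\delta\varphi)'=2(N\,\delta u-C\,\delta k)$. The product $N\delta\varphi_B$ vanishes at the boundary, and $N\delta\varphi_H$ vanishes at the horizon. At a Fermi surface, therefore,

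$$N(1)\,\delta D=2I_2\,\frac{\delta\lambda}\lambda-2I_1\,\delta|k| .$$

As $|k|$ increases, $D$ crosses each level $2\pi l$ only downwards. Since $D<0$ for $|k|\ge\lambda$, the crossing is unique, and it exists exactly when $D>2\pi l$ somewhere in the block. The implicit function theorem and (4.2) give

$$\frac{d\ln|k|}{d\ln\lambda}=\frac{I_2}{|k|I_1}>1,\qquad 3\lambda\frac{d\nu^2}{d\lambda}=\frac{|k|I_2}{I_1}-a^2>0 .\tag{4.4}$$

The set of $\lambda$ for which surface $j$ exists is open. Along a branch, $|k|$ and $\nu$ increase and $|k|<\lambda$. A finite right endpoint would thus itself carry a Fermi surface, so the set is a half-line if it is not empty.

To see that it is not empty, take $|k|=2a$ and $\lambda$ large. On a fixed interval near the boundary where $U>2.1$, the function $\Phi$ is bounded below by a positive multiple of $\lambda$. The levels $\pi+2\pi\mathbb Z$ for $k>0$, and $2\pi\mathbb Z$ for $k<0$, can be crossed only upwards. Hence $\varphi_B(1)\to\infty$ while $\varphi_H<2\pi$. Every surface therefore exists for large $\lambda$, with $|k_j|>2a$, and $\nu_j\to\infty$.

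If $m\le0$, take $k=a$. Then $\gamma+\alpha=0$, and $\Phi>0$ for $0\le\varphi\le\pi/2$. So $\varphi_B$ stays above a positive constant at large $y$, and $D>0$. The primary surface therefore exists for every $\lambda>0$.

In all other cases Lemma 2 bounds $|k_j|$ away from zero, so $\lambda_j>0$. If $\nu_j$ had a positive limit at $\lambda_j$, there would be a Fermi surface at $\lambda_j$, contradicting openness.

Finally, $D$ is bounded on the allowed range of $|k|\le\lambda$, which gives finiteness. Lemma 2(a) gives $|k_j|\le k_0$ for $m>0$. ∎

By (2.2), raising $h$ lowers $\lambda$. Every Fermi momentum and every exponent $\nu_j$ thus decreases strictly with the field. A surface with $0<\lambda_j<\sqrt3\,q$ enters the oscillatory region at

$$h_j=\sqrt{3-\lambda_j^2/q^2}\tag{4.5}$$

and never returns. For $m\le0$ the primary surface survives at all fields, in agreement with the numerical observations of [2,3].

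### B. The critical field

For $m>0$ the last Fermi surface disappears at $h_c=h_0$. Define $\kappa(m)$ by $\lambda_0^2=9m^2+\kappa(m)m$.

**Theorem 2.** *For every $m>0$,*

$$\frac{22}5\le\kappa(m)<\kappa_\infty=\frac94\big(\sqrt{26}-2\sqrt2\big)\approx5.109 .$$

*For $m\le1/2$ one has $\kappa(m)<4.61$. Furthermore, $\kappa(1/2)=9/2$, $\lim_{m\to\infty}\kappa(m)=\kappa_\infty$, and*

$$\lim_{m\to0}\kappa(m)=\frac{3\sqrt6}{2\sqrt2\arctan(1/\sqrt2)-\ln(6-2\sqrt6)}\approx4.468 .$$

*Proof.* By Theorem 1, $k_0^2$ takes exactly the values above

$$\frac{\lambda_0^2}{6}-m^2=\frac{m^2}2+\frac{\kappa(m)\,m}6 .$$

Lemma 2(a) therefore gives $\kappa(m)\ge22/5$.

For the remaining claims choose a trial value $\kappa>0$, and work at the edge with $k^2=m^2/2+\kappa m/6$. Then $\kappa=3m\Delta/(2G)$, with $0<G<G_*=2-\sqrt3$. At fixed $\kappa$ we have $G\to0$ as $m\to0$ and $G\to G_*$ as $m\to\infty$. Also $G\le\epsilon$ exactly when $\kappa\ge9m$.

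For a smooth function $p(\sigma)$ with $p(1)=1$,

$$F(gp)-(gp)'=c\,E,\qquad E=H(p)-\frac{3\Delta}\kappa\,p' .$$

We use two tests.

*Test A: if $p(0)=0$ and $E\le0$, then $\kappa(m)\ge\kappa$.* Indeed $gp$ is an upper barrier whose phase tends to $\gamma$. So no $a<K$ admits a Fermi surface at this $k$.

*Test B: if $p(0)\le0$ and $E>0$ for $0<\sigma<1$, then $\kappa(m)<\kappa$.* Here $\chi=2\arctan(gp)<\varphi_B$. Suppose that $D\le0$, so that $w=\varphi_H-\chi>0$. At the edge, $\partial_\varphi\Phi=O(s)$ for $\varphi=\gamma+O(s)$. Hence $w'\ge-O(s)w$. Since $s$ is integrable at the horizon, $w$ cannot tend to zero, yet both phases tend to $\gamma$. So $D>0$. Increasing $k$ at fixed $\lambda$ then produces a primary Fermi surface, and $\lambda>\lambda_0$.

*The range $G\le\epsilon$.* Take $p=\sigma$. By (3.9) and (3.10),

$$E\ge\tfrac23\sigma s\left[\Delta\Big(1-\frac9{2\kappa}\Big)-\delta_0\Big(1-\frac G\epsilon\Big)\right].\tag{4.6}$$

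Since $1-G/\epsilon\le\Delta$, this is positive when $\kappa>9/(2A_0)\approx4.605$. Test B gives $\kappa(m)<4.61$ for $m\le1/2$. It also gives $\kappa(m)<\kappa_\infty$ whenever the trial value $\kappa_\infty$ has $G\le\epsilon$.

At $m=1/2$ the first term in the bracket equals $\Delta-6G=(1-G/\epsilon)(1-\epsilon G)$. So (4.6) is positive for every $\kappa>9/2$. For $\kappa=9/2$ we have $G=\epsilon$ and $E=0$. The two tests give $\kappa(1/2)=9/2$.

*The range $G>\epsilon$.* For $\eta\ge0$, equations (3.8) and (3.9) give

$$H\big(\sigma-\eta(1-\sigma)\big)-\tfrac23\Delta\sigma s=G(1-\sigma)^2\left[\eta X+\eta^2V-\Big(\frac1\epsilon-\frac1G\Big)Y\right],\tag{4.7}$$

where

$$X=\frac{4r-2\sigma V}{1-\sigma}=4+4c_0\Big(\frac1\sigma+\epsilon\Big)-2(1+G)(\sqrt6-1)\frac{\sigma(1+\beta\sigma)}{1+\epsilon\sigma^2},$$

$$Y=\tfrac23c_0(1+\epsilon\sigma)\frac b{1-\sigma}.$$

The function $X$ decreases in both $\sigma$ and $G$, so $X\ge X(1,G_*)=4+4\sqrt2$. Also $V\ge2$. By (3.10) and $c_0(1+\epsilon)=\sqrt6$,

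$$\Big(\frac1\epsilon-\frac1G\Big)Y\le\frac{2\sqrt6}3\Big(\frac1\epsilon-\frac1{G_*}\Big)b_1(G_*)=\frac{2\sqrt6}3\big[6\delta_1+2(G_*-\epsilon)\big]=7-4\sqrt2 .$$

Here we used $\epsilon+1/\epsilon=10$ and $G_*+1/G_*=4$. The bracket in (4.7) is therefore at least

$$2\eta^2+4(1+\sqrt2)\eta-(7-4\sqrt2).\tag{4.8}$$

This bound is strict for $G<G_*$, and it is attained at $\sigma=1$, $G=G_*$. The positive root of (4.8) is $\eta_*=\frac12\sqrt{26}-1-\sqrt2$, and $\frac92(1+\eta_*)=\kappa_\infty$.

For $p=\sigma-\eta(1-\sigma)$ and $\kappa=\frac92(1+\eta)$, the left side of (4.7) is exactly $E$. Test B with $\eta=\eta_*$ completes the proof that $\kappa(m)<\kappa_\infty$.

*Large mass.* Fix $0<\eta<\eta_*$ and $\kappa=\frac92(1+\eta)$. At $G=G_*$ the bracket in (4.7) is negative on some interval $[\sigma_0,1]$ with $\sigma_0>0$. It remains negative there if $\eta$ is lowered. With $\eta$ replaced by zero it is negative on all of $[0,1]$, because $\epsilon G_*>\delta_0$ makes $Y>0$.

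Choose a smooth cutoff $0\le\psi\le1$ that vanishes for $\sigma\le\sigma_0$ and equals one near $\sigma=1$. Put $p=\sigma-\eta\psi(1-\sigma)$. Then $E$ is the right side of (4.7) with $\eta$ replaced by $\eta\psi$, plus the term

$$\tfrac23\Delta\sigma s\left(1-\frac{\partial_\sigma p}{1+\eta}\right).$$

This term vanishes near $\sigma=1$, and it vanishes identically at $G=G_*$. So $E/(1-\sigma)^2$ is continuous in $(\sigma,G)$ for $0\le\sigma\le1$, and negative at $G=G_*$. By compactness, Test A applies for all large $m$. Letting $\eta\uparrow\eta_*$ proves the limit.

*Small mass.* Put

$$J=\int_0^\infty(U-1)\,dy=\frac23\int_0^1A\,d\sigma=\frac{2\sqrt2\arctan(1/\sqrt2)-\ln(6-2\sqrt6)}{\sqrt6},$$

and take $p=J^{-1}\int_0^y(U-1)\,dy$. This is a smooth function of $\sigma$. The combination $U+1+Vp^2-4rp$ is also smooth in $\sigma$, and it vanishes at $\sigma=1$. Hence, uniformly in $\sigma$,

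$$\frac E{U-1}=1-\frac3{\kappa J}+O(G).$$

For small $m$, Test A applies if $\kappa<3/J$ and Test B applies if $\kappa>3/J$. Thus $\kappa(m)\to3/J$. ∎

Combining Theorem 2 with (4.5) gives (1.1), and

$$h_c=\sqrt{3-\frac{9m^2+\kappa(m)\,m}{q^2}}\tag{4.9}$$

whenever the radicand is positive. For $m=1/2$ we have exactly $h_c=\sqrt{3-9/(2q^2)}$.

The correction to the WKB formula can be decisive. For $q=1$ and $m=0.4$, that formula predicts a Fermi surface up to $h\approx1.25$. Since $9m^2+4.4m=3.2>3$, there is in fact none even at $h=0$.

### C. Elementary zero modes

The solution (3.4) is the first member of an infinite family. Define

$$\zeta=r+1+i\sqrt2=\rho e^{i\varphi_0},\qquad W=s^\nu\rho^{-\sqrt2\lambda/3}e^{\lambda\varphi_0/6}.$$

**Theorem 3.** *Suppose that the primary Fermi surface satisfies*

$$\frac{\sqrt2}3\lambda=m+\nu+d+\frac12\tag{4.10}$$

*for an integer $d\ge1$. Then its wave function is $Z=\zeta^{1/2}WP(s)$, with $P$ a polynomial of degree $d$. For every $m>-1/2$ this happens at infinitely many values of $\lambda$.*

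*Proof.* For $Z=\zeta^{1/2}WP$, substitution using (4.10) gives

$$Z'-iuZ-(mr-ik)\bar Z=\bar\zeta^{1/2}W\,\mathcal LP,$$

$$\mathcal LP=-s\zeta\,\partial_sP+[(m+d)s-B]P-(mr-ik)\bar P,\qquad B=(2+i\sqrt2)\Big(\nu+\frac{i\lambda}6\Big).$$

Let $\mathcal V$ be the real vector space of complex polynomials of degree at most $d$ whose $s^d$ coefficient is real. It has dimension $2d+1$. For $P\in\mathcal V$, the $s^{d+1}$ term of $\mathcal LP$ cancels.

Since $|B|^2=m^2+k^2$, the real-linear map $P(0)\mapsto\mathcal LP(0)$ has rank one. So $\mathcal L$ maps $\mathcal V$ into the space of polynomials of degree at most $d$ whose constant term lies on a fixed real line. This space also has dimension $2d+1$, and it contains the polynomial $is$.

Suppose that $\mathcal L$ is injective on $\mathcal V$. Then $\mathcal LP=is$ for some $P\in\mathcal V$. Let $Z_2=\zeta^{1/2}WP$, and let $Z_1=\sqrt Ne^{i\varphi/2}$ be the primary mode. By (3.2) and (4.3),

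$$\big(\operatorname{Im}\bar Z_1Z_2\big)'=sW\sqrt{N\rho}\,\cos\frac{\varphi+\varphi_0}2>0 .$$

But $\operatorname{Im}\bar Z_1Z_2$ is $O(z^{2m+1})$ at the boundary and $O(s^{2\nu})$ at the horizon, so it vanishes at both ends. This is a contradiction.

Hence $\mathcal L$ has a non-zero kernel on $\mathcal V$. The resulting solution decays at the horizon, so it is proportional to $Z_1$. The behaviour $Z_1\sim z^m$ forces $P$ to have degree exactly $d$.

Finally, $k<\lambda$ gives $\nu<|m|/\sqrt6+\sqrt5\,\lambda/6$. So the continuous function $\sqrt2\lambda/3-\nu_0(\lambda)$ tends to infinity, and (4.10) holds somewhere for every large $d$. ∎

At these points the pole condition is algebraic: a finite matrix, with entries polynomial in $m$, $k$ and $\nu$, drops rank. For $d=1$, writing $B=B_1+iB_2$ and eliminating the constant term of $P$ gives

$$B_2+k=\sqrt2\,(m+1)(m+B_1)(m+1+B_1).$$

For $m=0$ these modes are terminating cases of the hypergeometric solution of [6], which was also analysed in [7]. Polynomial solutions of the Dirac equation in $AdS_5$ were found in [8], although they did not yield Fermi momenta. Simple values of the Fermi momentum and of $\nu$ were observed numerically in [10], for a five-dimensional fermion with a Pauli coupling.

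### D. Landau levels

We now restore the quantization $|k|=\sqrt{2nqh}$. Level $n$ has a zero-frequency pole on surface $j$ when

$$k_j\big(q\sqrt{3-h^2}\,\big)^2=2nqh .\tag{4.11}$$

We call such a field a resonance. The lowest Landau level has none, by fact 2 of Sec. III A.

**Corollary.** *Let $n\ge1$ and $\lambda_j<\sqrt3\,q$. If $m\le0$ and $j=0$, then (4.11) has exactly one solution. Otherwise it has exactly one solution if*

$$2nq\,h_j>\frac{\lambda_j^2}6-m^2,\tag{4.12}$$

*and none if this inequality fails. Along each surface, the resonant field decreases strictly with $n$, and the exponent $\nu$ at resonance increases strictly with $n$.*

*Proof.* By Theorem 1, the left side of (4.11) decreases strictly on $0<h<h_j$. Its limit at $h_j$ is zero in the first case and $\lambda_j^2/6-m^2$ in the second. The right side increases strictly from zero, and it also increases with $n$. The statement about $\nu$ follows from (4.4). ∎

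#### Small magnetic field

Let $k_F$ be the zero-field Fermi momentum of the surface, and let $\Gamma=d\ln|k_j|/d\ln\lambda$ at $h=0$. By analyticity, (4.11) can be expanded at large $n$. The $n$-th resonant field $h^{(n)}$ satisfies

$$\frac1{h^{(n)}}=\frac{2qn}{k_F^2}+\frac{\Gamma k_F^2}{6qn}+O(n^{-3}).\tag{4.13}$$

The first term is the Onsager relation of [3]. The correction is always positive, since $\Gamma>1$ by (4.4).

#### Strong magnetic field

For $m>0$ the resonances of the primary surface end at the level

$$n_{\min}=\left\lfloor\frac{3m^2+\kappa(m)\,m}{12\,q\,h_c}\right\rfloor+1 .$$

Lower levels never meet it, because the surface enters the oscillatory region before they reach it. For $m\le0$ the series continues down to $n=1$.

## V. Condensed Matter Physics

In a two-dimensional metal, a de Haas-van Alphen singularity occurs whenever a Landau orbit encloses the area of the Fermi surface. Equation (4.11) is the same condition, for a Fermi surface whose area depends on the field. Since $|k_j|/\lambda$ increases with $\lambda$, the surface also shrinks when measured in units of the chemical potential $Q$. The shrinking is therefore not an artifact of holding the horizon radius fixed.

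The form of each singularity in the magnetic susceptibility is controlled by $\nu$ at the crossing [5]. By the corollary, this exponent changes monotonically along each series of oscillations. Quasiparticles are long-lived for $\nu>1/2$ and broad for $\nu<1/2$ [2]. Each Fermi surface passes between these regimes at no more than one field. The metal to strange metal transition described in [7] thus cannot be re-entrant, at any mass.

## VI. Conclusions and Future Directions

We have located the critical field of the holographic non-Fermi liquid for every positive mass, with two-sided bounds, an exact value at $m=1/2$, and exact asymptotics at both ends. For every $m>-1/2$ we have shown that each Fermi surface shrinks monotonically and meets each Landau level at most once. We have also found infinitely many elementary massive zero modes.

We have not obtained $\kappa(m)$ in closed form, and the lower constant $22/5$ is not claimed to be optimal. Bounds of similar quality for the higher thresholds $\lambda_j$ would make (4.12) explicit for every surface. Our results concern a minimally coupled probe at zero temperature. Pauli couplings and backreaction change the radial equation, and it would be interesting to know which of the monotonicity properties survive them.
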